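\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fC}{\mathfrak{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Sphere tangencies and line incidences without ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zahl bounded the number of rich pencils of contacting spheres in $F^3$, for fields $F$ with no square root of $-1$. His proof rests on an incidence theorem for lines in three space, whose known proofs use the theory of ruled surfaces.

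We give a short, self-contained proof of Zahl's theorem, with explicit constants. It includes a proof of the required theorem about lines, in which ruled surface theory is replaced by computing the lowest order term of one $3\times 3$ determinant.
\end{abstract}

\section{Introduction}\label{introSec}

Fix a field $F$ that contains no square root of $-1$. We write $p$ for the characteristic, with the convention that $p=\infty$ in characteristic zero; note that $p\neq 2$. An \emph{oriented sphere} in $F^3$ is a quadruple $(x,y,z,r)\in F^4$, thought of as a center and a signed radius. The spheres $(x,y,z,r)$ and $(x',y',z',r')$ are \emph{in contact} when
\begin{equation}\label{contactEqn}
(x-x')^2+(y-y')^2+(z-z')^2=(r-r')^2.
\end{equation}
Over the reals this is tangency with matching orientations. We are interested in the ways that a finite set of spheres can have many contacts. There are two basic examples.

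\begin{example}
Any two of the spheres $(t,0,0,t)$, $t\in F$, are in contact.
\end{example}

\begin{defn}
A \emph{pencil of contacting spheres}, or simply a \emph{pencil}, is a maximal set of oriented spheres that are pairwise in contact. It is \emph{$k$-rich} for a set of spheres $\cS$ if it has at least $k$ members in $\cS$.
\end{defn}

\begin{example}
Each sphere $(x,y,0,0)$ with $x^2+y^2=1$ is in contact with each sphere $(0,0,z,r)$ with $r^2-z^2=1$, and there are no contacts inside either family. Taking $m$ spheres from each family produces $m^2$ pencils that are $2$-rich.
\end{example}

\begin{defn}
Call two sets of oriented spheres \emph{opposite} if each has at least three members, every member of one is in contact with every member of the other, and neither contains two distinct spheres in contact. A \emph{pair of complementary conic sections} is a pair of opposite sets that cannot be enlarged.
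\end{defn}

The purpose of this paper is to give a simple proof of the following result, which is the main theorem of Zahl \cite[Theorem 1.8]{Zahl} with explicit constants.

\begin{thm}\label{mainThm}
Let $\cS$ be a set of $n\leq p^2$ oriented spheres in $F^3$. If $3\leq k\leq n$, then the number of $k$-rich pencils is at most $2000\,n^{3/2}k^{-3/2}$. In addition, one or both of the following statements hold.
\begin{itemize}
\item Some pair of complementary conic sections $\fC,\fC'$ has $|\fC\cap\cS|\geq 10\sqrt n$ and $|\fC'\cap\cS|\geq 10\sqrt n$.
\item The number of $2$-rich pencils is at most $11n^{3/2}$.
\end{itemize}
\end{thm}

Zahl uses Lie's line-sphere correspondence to turn spheres into lines and pencils into points. He then quotes the theorem that a set of lines with many intersection points must concentrate in a plane or a quadric, and this is where the difficulty lies. That theorem was proved by Guth and Katz \cite{GK2} over the reals, and by Koll\'ar \cite{Kollar} and Guth and Zahl \cite{GZ} over general fields. Recent work on rich points in positive characteristic \cite{PSTX} continues to quote it from \cite{Kollar}.

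These proofs place the lines in a surface of low degree, show that a surface which causes trouble is swept out by a family of lines, and then study that family. Guth and Katz use Salmon's flecnode polynomial, the Monge--Salmon--Cayley theorem, and the geometry of singly ruled surfaces. Koll\'ar uses the same tools, together with bounds for the arithmetic genus of a space curve. Guth and Zahl construct a generalized flecnode polynomial, prove that sufficiently tangent curves lie in the surface, and classify doubly ruled surfaces. See \cite{GuthBook,GuthSurvey} for expositions in the case of lines.

We will prove the theorem about lines from scratch, in the following form. A point is \emph{$k$-rich} for a set of lines $\cL$ if it lies on at least $k$ of them.

\begin{thm}\label{linesThm}
Let $K$ be an algebraically closed field of characteristic $p$, and let $n\leq p^2$ be a positive integer. Let $\cL$ be a nonempty set of at most $n$ lines in $\PP^3(K)$, each of which contains at least $11\sqrt n$ points that are $2$-rich for $\cL$. Then there is a nonempty set $\cL'\subset\cL$, contained in a plane or an irreducible quadric, so that each line of $\cL'$ meets the union of the lines of $\cL\setminus\cL'$ in at most $\sqrt n$ points.
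\end{thm}

Our proof never constructs a family of lines. Instead, we write the surface as a graph $z=u(x,y)$ and observe that a $3\times4$ matrix of derivatives of $u$ drops rank wherever two lines cross. The main case is that of a surface whose graph, in suitable projective coordinates, is $u=xy+g+\cdots$, where $g$ is the first term that distinguishes it from the quadric $z=xy$. A minor of the matrix then begins with $4g_{xxx}$, and we can arrange for this to be nonzero. The only geometric facts we quote are B\'ezout's theorem, the formal implicit function theorem, and the description of the lines on a quadric.

\begin{rem}
Several ingredients are borrowed. The outline of the proof of Theorem \ref{linesThm} (degree reduction, a second surface of comparable degree, and B\'ezout's theorem) is due to Guth and Katz \cite{GK1,GK2}. The idea of using both lines through a point comes from \cite{GuthBook,GZ}, which are the closest predecessors of our argument. The use of minimal degree for a single irreducible factor appears in \cite{Kollar}. At a non-parabolic point, our rank condition is the vanishing of the Fubini--Pick cubic form. In characteristic zero it is a classical theorem, associated with Maschke, Pick, Berwald and Fubini, that this form vanishes identically only on quadrics; see \cite{LR,NS}. The normalization $u=xy+\cdots$ is classical too. What we add is the use of this condition in place of ruled surface theory, through a leading term argument that is valid whenever the degree is less than $p$.
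\end{rem}

\section{From spheres to lines}\label{dictionarySec}

This section translates pencils and conic sections into statements about lines. The translation is the one made in \cite{Zahl}, but we write it using Hermitian matrices, as is customary in twistor theory \cite{Penrose}.

\subsection{The correspondence}
Let $E=F[i]$ with $i^2=-1$, let a bar denote the conjugation of $E$ over $F$, and let $K$ be an algebraic closure of $E$. To the sphere $S=(x,y,z,r)$ we attach a Hermitian matrix and a line:
\[
H_S=\begin{pmatrix} r+z& x+iy\\ x-iy& r-z\end{pmatrix},\qquad
\ell_S=\{[v:H_Sv]\colon v\in K^2\setminus\{0\}\}\subset\PP^3(K).
\]
Since $p\neq2$, distinct spheres give distinct lines. The lines $\ell_S$ and $\ell_T$ meet if and only if $\det(H_S-H_T)=0$. As $H_S$ is linear in $S$ and $\det H_S=r^2-x^2-y^2-z^2$, this happens if and only if $S$ and $T$ are in contact.

\subsection{Pencils and conic sections}

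\begin{lem}\label{pencilLem}
Let $S$ and $T$ be distinct spheres in contact, and let $q$ be the point where $\ell_S$ and $\ell_T$ meet. If $U$ is in contact with both $S$ and $T$, then $q\in\ell_U$.
\end{lem}
\begin{proof}
We may suppose that $U\neq S$. The matrices $H_T-H_S$ and $H_U-H_S$ are Hermitian of rank one, so they equal $\beta\, b\bar b^{\mathsf T}$ and $\gamma\, c\bar c^{\mathsf T}$ for some nonzero scalars $\beta,\gamma$ and nonzero columns $b,c\in E^2$. Setting $\delta=\det(b,c)$, we have
\[
0=\det(H_T-H_U)=-\beta\gamma\,\delta\bar\delta .
\]
Thus $b$ and $c$ are proportional, and the two matrices have a common kernel vector $v\neq0$. The point $[v:H_Sv]$ lies on all three lines, so it is $q$.
\end{proof}

In the setting of Lemma \ref{pencilLem}, the spheres of $\fP_q=\{U\colon q\in\ell_U\}$ are pairwise in contact, and they include every sphere in contact with $S$ and $T$. So $\fP_q$ is the unique pencil containing $S$ and $T$. It follows that for $k\geq2$, the map $q\mapsto\fP_q$ is a bijection from the $k$-rich points of $\{\ell_S\colon S\in\cS\}$ to the $k$-rich pencils of $\cS$.

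\begin{lem}\label{conicLem}
If $\cA$ and $\cB$ are opposite, then there is a pair of complementary conic sections $\fC\supset\cA$, $\fC'\supset\cB$.
\end{lem}
\begin{proof}
Let $\fC'\supset\cB$ consist of the spheres in contact with all of $\cA$, and let $\fC\supset\cA$ consist of the spheres in contact with all of $\fC'$. If two distinct spheres of $\fC'$ were in contact, then $\cA$ would lie in the pencil that they determine, which is impossible. The same holds with $\fC$ and $\cB$ in place of $\fC'$ and $\cA$. So $\fC$ and $\fC'$ are opposite, and by their definitions neither can be enlarged.
\end{proof}

\section{Points on two lines of a surface}\label{surfaceSec}

This section contains the main step. We work over an algebraically closed field $K$ of characteristic $p$, and $Z(f)$ denotes the zero set of $f$.

\begin{prop}\label{surfaceProp}
Let $f$ be an irreducible form on $\PP^3$ of degree $d$, where $3\leq d<p$. Let $X$ be the set of points that lie on two distinct lines contained in $Z(f)$. Then some form of degree $12d$ vanishes on $X$ and is not divisible by $f$.
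\end{prop}

We will work in affine charts with coordinates $(x,y,z)$, and we keep the name $f$ for the dehomogenized polynomial, which is irreducible of degree $d$. Call a polynomial in such a chart a \emph{witness} if it has degree less than $12d$, vanishes at the affine points of $X$, and is not divisible by $f$. It suffices to find a witness in some chart. Indeed, when we homogenize it to degree $12d$, the resulting form also vanishes on the plane at infinity.

\subsection{The surface as a graph}
Call an affine point $q=(x_0,y_0,z_0)\in Z(f)$ \emph{admissible} if $f_z(q)\neq0$. At such a point, the formal implicit function theorem provides a unique power series $u\in K[[x-x_0,y-y_0]]$ with constant term $z_0$ and $f(x,y,u)=0$. If $v$ is any series with constant term $z_0$, then Taylor expansion in the last variable gives
\begin{equation}\label{factorEqn}
f(x,y,v)=(v-u)\cdot\big(f_z(q)+\text{terms of positive degree}\big).
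\end{equation}
The \emph{leading form} of a nonzero series is its nonzero homogeneous part of lowest degree. Define
\[
M=\begin{pmatrix}
u_{xx}&2u_{xy}&u_{yy}&0\\
0&u_{xx}&2u_{xy}&u_{yy}\\
u_{xxx}&3u_{xxy}&3u_{xyy}&u_{yyy}
\end{pmatrix}.
\]

\begin{lem}\label{rankLem}
If $q\in X$ is admissible, then $M$ has rank at most two at $q$.
\end{lem}
\begin{proof}
The tangent plane at $q$ is the graph of an affine function $v(x,y)$, and it contains both lines through $q$. These lines therefore project to lines in the $xy$ plane with non-proportional directions. Let $(\xi,\eta)$ be either direction. By \eqref{factorEqn}, $u$ agrees with $v$ along $(x_0+t\xi,y_0+t\eta)$. Differentiating two and three times at $t=0$, we find that at $q$,
\[
u_{xx}\xi^2+2u_{xy}\xi\eta+u_{yy}\eta^2=0,\qquad
u_{xxx}\xi^3+3u_{xxy}\xi^2\eta+3u_{xyy}\xi\eta^2+u_{yyy}\eta^3=0 .
\]
Thus $(\xi^3,\xi^2\eta,\xi\eta^2,\eta^3)$ is in the kernel of $M$. The two directions give two independent vectors of this form.
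\end{proof}

The next lemma converts a condition on the derivatives of $u$ into a witness.

\begin{lem}\label{witnessLem}
Fix affine coordinates, and let $\Phi$ be either $u_{xy}$ or a $3\times3$ minor of $M$. Suppose that $\Phi$ takes the value zero at every admissible point of $X$, and that at some admissible point $\Phi$ is not the zero series. Then there is a witness.
\end{lem}
\begin{proof}
Each partial derivative of $u$ of order $j\geq1$ equals $(N/f_z^{2j-1})(x,y,u)$, where $N$ is a polynomial of degree at most $(2j-1)(d-1)$ that does not depend on the base point. This follows by induction from $u_x=-f_x/f_z$ and
\[
\Big(\partial_x-\frac{f_x}{f_z}\partial_z\Big)\frac{N}{f_z^{m}}
=\frac{f_z(f_zN_x-f_xN_z)-mN(f_zf_{xz}-f_xf_{zz})}{f_z^{m+2}},
\]
together with the same formulas for $y$. Every term of a minor is a product of derivatives of orders $2$, $2$ and $3$. Hence $\Phi=(N/f_z^m)(x,y,u)$ with $m\in\{3,11\}$ and $\deg N\leq11(d-1)$.

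The polynomial $f_zN$ has degree less than $12d$. It vanishes at every affine point of $X$, admissible or not. If it were divisible by $f$, then $\Phi$ would be the zero series at every admissible point.
\end{proof}

\subsection{Comparison with a plane and a quadric}
Let $q\in X$ be a smooth point of $Z(f)$. We say that coordinates are \emph{adapted} to $q$ if $q$ is the origin and the $x$ and $y$ axes lie in $Z(f)$. In adapted coordinates $f_x(q)=f_y(q)=0$, so $q$ is admissible. By \eqref{factorEqn} with $v=0$ we have $u(x,0)=u(0,y)=0$, so $u$ is divisible by $xy$.

\begin{lem}\label{exponentLem}
In adapted coordinates, the series $u$ and $u-xy$ are nonzero. In the leading form of either one, every exponent of $x$ or $y$ is at most $d$, and hence less than $p$.
\end{lem}
\begin{proof}
Let $v=0$ or $v=xy$. Since $f$ is irreducible of degree at least three, it is not divisible by $z-v$. So $f(x,y,v)$ is a nonzero polynomial, and it has degree at most $d$ in each of $x$ and $y$. By \eqref{factorEqn}, its leading form is a nonzero multiple of that of $u-v$.
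\end{proof}

\begin{proof}[Proof of Proposition \ref{surfaceProp}]
Fix an affine chart. Call a smooth affine point of $Z(f)$ \emph{flat} if the quadratic term in the Taylor expansion of $f$ at that point vanishes on the tangent plane. This condition is unaffected by affine changes of coordinates. At an admissible point it says that $u$ has no terms of degree two. There are three cases.

\medskip\noindent
\emph{Case 1: no affine point of $X$ is smooth.} Since $d<p$, one of $f_x,f_y,f_z$ is nonzero. It has degree less than $d$, so it is a witness.

\medskip\noindent
\emph{Case 2: $X$ has smooth affine points, and all of them are flat.} Choose affine coordinates adapted to one of them. By flatness, $u_{xy}$ takes the value zero at every admissible point of $X$. At the origin, each monomial $x^ay^b$ in the leading form of $u$ has $1\leq a,b<p$, so $u_{xy}$ is not the zero series. Lemma \ref{witnessLem} gives a witness.

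\medskip\noindent
\emph{Case 3: some smooth affine point of $X$ is not flat.} Choose affine coordinates adapted to this point. After rescaling $z$ we have
\[
u=xy+\alpha x^2y+\beta xy^2+(\text{terms of degree}\geq4).
\]
Let $W=1-\alpha x-\beta y-\gamma z$, and make the projective change of coordinates $(x',y',z')=(x,y,z)/W$. The new coordinates are again adapted. On the graph $z=u$,
\[
W^2(z'-x'y')=(u-xy)-(\alpha x+\beta y)u-\gamma u^2 .
\]
The right side has no terms of degree at most three. Since $u^2=x^2y^2+\cdots$, we can choose $\gamma$ so that it has no $x^2y^2$ term either. Up to terms of higher degree we have $W=1$, $x'=x$ and $y'=y$, so the same is true of $z'-x'y'$ as a series in $x',y'$. Dropping the primes and applying Lemma \ref{exponentLem} in the new coordinates, we obtain
\[
u=xy+g+(\text{terms of degree}>j),
\]
where $g$ is a nonzero form of degree $j\geq4$ that has no $x^2y^2$ term and whose exponents are less than $p$.

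Every monomial of $g$ therefore has an exponent that is at least three. After exchanging $x$ and $y$ if necessary, $g$ contains a monomial $x^ay^b$ with $3\leq a<p$, and so $g_{xxx}\neq0$. The minor formed from the first three columns of $M$ is
\[
\Phi=(4u_{xy}^2-u_{xx}u_{yy})\,u_{xxx}+3u_{xx}\,(u_{xx}u_{xyy}-2u_{xy}u_{xxy}).
\]
Here $u_{xy}$ has constant term $1$, while $u_{xx}$ has no terms of degree less than $j-2$. Thus the part of $\Phi$ of degree $j-3$ is $4g_{xxx}$, which is nonzero because $p>3$. By Lemma \ref{rankLem}, $\Phi$ takes the value zero at every admissible point of $X$. Lemma \ref{witnessLem} gives a witness.
\end{proof}

\section{Incidence geometry of lines and spheres}\label{incidenceSec}

In this section we prove Theorems \ref{linesThm} and \ref{mainThm}. We will use B\'ezout's theorem in the following form; see \cite[Theorem I.7.7]{Hartshorne}.

\begin{thm}\label{bezoutThm}
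If two forms on $\PP^3(K)$ of degrees $a$ and $b$ have no common factor, then there are at most $ab$ lines on which both vanish.
\end{thm}

We also need degree reduction. Up to constants, the next lemma is due to Guth and Katz \cite{GK1,GK2}, who use random sampling. A random ordering, as in the proof of the Caro--Wei bound for independent sets \cite{AS}, makes the argument shorter.

\begin{lem}\label{degreeLem}
Let $\cL$ be a finite nonempty set of lines in $\PP^3(K)$, each containing at least $A>0$ points that are $2$-rich for $\cL$. Let $d$ be the least degree of a nonzero form that vanishes on every line of $\cL$. Then $|\cL|\geq Ad/3$.
\end{lem}
\begin{proof}
Rounding up, we may suppose that $A$ is an integer. For each $\ell\in\cL$, choose $A$ other lines of $\cL$ that meet $\ell$ in distinct points. Order $\cL$ uniformly at random, and let $e(\ell)$ be the number of these $A$ lines that precede $\ell$. Then $e(\ell)$ is uniformly distributed on $\{0,\ldots,A\}$.

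Start with the space of forms of degree $d-1$, and require vanishing on the lines one at a time, in this order. When we reach $\ell$, the surviving forms already vanish at $e(\ell)$ points of $\ell$, so the dimension drops by at most $\max(d-e(\ell),0)$. No nonzero form survives to the end. Taking expectations,
\[
\binom{d+2}{3}\leq\sum_{\ell\in\cL}\EE\max(d-e(\ell),0)\leq\frac{|\cL|}{A+1}\binom{d+1}{2}.
\]
Hence $|\cL|\geq(A+1)(d+2)/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linesThm}]
Let $P$ be a nonzero form of least degree that vanishes on every line of $\cL$. By Lemma \ref{degreeLem}, $\deg P\leq\frac{3}{11}\sqrt n$. Write $P=fh$, where $f$ is irreducible of degree $d$, and let $\cL'$ be the set of lines of $\cL$ that are not contained in $Z(h)$. These lines lie in $Z(f)$. By the minimality of $P$, the set $\cL'$ is nonempty, and no nonzero form of degree less than $d$ vanishes on all of its lines.

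The lines of $\cL\setminus\cL'$ lie in $Z(h)$, which meets each line of $\cL'$ in at most $\deg h\leq\sqrt n$ points. It only remains to show that $d\leq2$.

Each line of $\cL'$ contains at least $10\sqrt n>36d$ points that are $2$-rich for $\cL'$. A second application of Lemma \ref{degreeLem} gives $|\cL'|>12d^2$. Suppose that $d\geq3$. Since $d<\sqrt n\leq p$, Proposition \ref{surfaceProp} gives a form $G$ of degree $12d$, coprime to $f$, that vanishes at every $2$-rich point of $\cL'$. Each line of $\cL'$ contains more than $12d$ such points, so it lies in $Z(G)$. Theorem \ref{bezoutThm} now gives $|\cL'|\leq12d^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
We first treat $k=2$ and $k=3$ together. Suppose that $\cS$ has more than $11n^{3/2}$ $k$-rich pencils. By Section \ref{dictionarySec}, the lines $\ell_S$, $S\in\cS$, have more than $11n^{3/2}$ $k$-rich points. As long as some line contains fewer than $11\sqrt n$ $k$-rich points of the current set of lines, delete it. Each deletion destroys fewer than $11\sqrt n$ $k$-rich points, so the process stops at a nonempty set $\cL$.

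Apply Theorem \ref{linesThm} to $\cL$. We obtain a nonempty set $\cL'$ in a plane or an irreducible quadric, each line of which contains at least $10\sqrt n$ points that are $k$-rich for $\cL'$. If the surface is a plane or a quadric cone, then the lines of $\cL'$ meet pairwise. By Lemma \ref{pencilLem} they all pass through one point, and so they have only one rich point, which is impossible.

The surface is therefore a smooth quadric. Its lines form two rulings, and two distinct lines meet exactly when they belong to different rulings. No point lies on three of these lines, so $k=2$. Each line of $\cL'$ meets at least $10\sqrt n$ lines of $\cL'$ from the other ruling. The two rulings thus give opposite subsets of $\cS$, each with at least $10\sqrt n$ members, and Lemma \ref{conicLem} extends them to a pair of complementary conic sections. This proves the assertion about $2$-rich pencils. It also shows that
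\begin{equation}\label{threeRichEqn}
\text{any $m\leq p^2$ oriented spheres have at most $11m^{3/2}$ pencils that are $3$-rich.}
\end{equation}

Finally, let $3\leq k\leq n$. We pass from $3$ to $k$ by sampling, as in \cite{Zahl}; the moment estimate below is also used in \cite{PSTX}. Keep each sphere of $\cS$ independently with probability $3/k$, and let $m$ be the number kept. Its mean is $\mu=3n/k\geq1$, so
\[
\EE\, m^{3/2}\leq(\EE\, m^2)^{3/4}\leq(\mu^2+\mu)^{3/4}\leq2\mu^{3/2}.
\]
A $k$-rich pencil contains three disjoint groups of $\lfloor k/3\rfloor\geq k/5$ spheres from $\cS$. The sample misses a given group with probability at most $(1-3/k)^{k/5}\leq e^{-3/5}<3/5$. The pencil is therefore $3$-rich for the sample with probability at least $(2/5)^3>1/16$. Applying \eqref{threeRichEqn} to the sample and taking expectations, we conclude that the number of $k$-rich pencils is at most
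\[
16\cdot11\cdot2\,(3n/k)^{3/2}\leq2000\,n^{3/2}k^{-3/2}.\qedhere
\]
\end{proof}

\begin{rem}
The same deletion argument applies to arbitrary lines. It shows that $n\leq p^2$ lines in $\PP^3(K)$, with at most $10\sqrt n$ in any plane or quadric, have at most $11n^{3/2}$ points that are $2$-rich. This recovers the bound for $2$-rich points from \cite{GK2,Kollar,GZ}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~Spencer. \emph{The Probabilistic Method}, 4th edition. Wiley, 2016.

\bibitem{GuthBook} L.~Guth. \emph{Polynomial Methods in Combinatorics}. University Lecture Series 64, Amer. Math. Soc., 2016.

\bibitem{GuthSurvey} L.~Guth. Ruled surface theory and incidence geometry. arXiv:1606.07682, 2016.

\bibitem{GK1} L.~Guth and N.~H.~Katz. Algebraic methods in discrete analogs of the Kakeya problem. \emph{Adv. Math.}, 225:2828--2839, 2010.

\bibitem{GK2} L.~Guth and N.~H.~Katz. On the Erd\H{o}s distinct distances problem in the plane. \emph{Ann. of Math.}, 181:155--190, 2015.

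\bibitem{GZ} L.~Guth and J.~Zahl. Algebraic curves, rich points, and doubly-ruled surfaces. \emph{Amer. J. Math.}, 140:1187--1229, 2018.

\bibitem{Hartshorne} R.~Hartshorne. \emph{Algebraic Geometry}. Springer, 1977.

\bibitem{Kollar} J.~Koll\'ar. Szemer\'edi--Trotter-type theorems in dimension 3. \emph{Adv. Math.}, 271:30--61, 2015.

\bibitem{LR} J.~M.~Landsberg and C.~Robles. Fubini's theorem in codimension two. arXiv:math/0509227, 2005.

\bibitem{NS} K.~Nomizu and T.~Sasaki. \emph{Affine Differential Geometry}. Cambridge University Press, 1994.

\bibitem{Penrose} R.~Penrose. Twistor algebra. \emph{J. Math. Phys.}, 8:345--366, 1967.

\bibitem{PSTX} T.~Pham, C.-Y.~Shen, D.~T.~Tran, and B.~Xue. Quadratic distances in even dimensions over prime fields (also titled \emph{Distance conjectures via incidence theorems}). arXiv:2610.01795, 2026.

\bibitem{Zahl} J.~Zahl. Sphere tangencies, line incidences, and Lie's line-sphere correspondence. arXiv:2002.11677, 2020.

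\end{thebibliography}

\end{document}
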